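\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\da}{d_{\mathrm a}}

\title{A folding proof of the isodiametric theorem in $A_3$\\
and an elementary classification of diameter-perfect codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kova\v{c}evi\'c proved that a largest set of diameter $D$ in the root lattice $A_3$ has
$\binom{D+3}{3}+(D+1)\lfloor D^2/4\rfloor$ points. We prove this by one explicit injection: the set is placed in a cube, and each corner of the cube is folded into the opposite side of the candidate anticode. The injection also determines the extremal sets. We then reprove his theorem that lattice diameter-perfect codes in $A_3$ exist exactly for $D=1,2$. A short argument about the neighbours of one tile replaces the lattice-packing density of the tetrahedron, and it covers nonlattice tilings too. Both proofs are self-contained.
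\end{abstract}

\section{Introduction}

The isodiametric problem asks how many points an \emph{anticode}, that is, a set of bounded diameter, can have. For Manhattan lattices it was treated in \cite{KF,ACZ,BL}. Kova\v{c}evi\'c \cite{K} recently solved it for the lattice $A_3$ and classified the lattice codes that meet the resulting code--anticode bound. The purpose of this note is to give simpler proofs of these two theorems.

For an integer vector $x$, let $x^+$ and $x^-$ be its coordinatewise positive and negative parts, so that $x=x^+-x^-$. Put $p(x)=\sum_i x_i^+$ and $q(x)=\sum_i x_i^-$. The lattice
\[
 A_3=\{z\in\Z^4\colon z_1+z_2+z_3+z_4=0\},\qquad d(z,w)=\tfrac12\|z-w\|_1,
\]
is isometric to $\Z^3$ with the asymmetric Manhattan metric $\da(x,y)=\max\{p(x-y),q(x-y)\}$. The candidate anticodes, studied by Kova\v{c}evi\'c and Tan \cite{KT}, are
\[
 S_3(P,Q)=\{x\in\Z^3\colon p(x)\le P,\ q(x)\le Q\},\qquad
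 S_{3,D}=S_3\bigl(\lceil D/2\rceil,\lfloor D/2\rfloor\bigr),
\]
where $P,Q,D$ are nonnegative integers.

\begin{theorem}[{Maximum anticodes, \cite[Theorem 1.1]{K}}]\label{thm:anticode}
If $D\ge0$ is an integer and $\cF$ is a set of diameter at most $D$ in $(\Z^3,\da)$ or in $(A_3,d)$, then
\[
 |\cF|\le M_3(D):=\binom{D+3}{3}+(D+1)\left\lfloor\frac{D^2}{4}\right\rfloor .
\]
The set $S_{3,D}$ meets this bound.
\end{theorem}

The proof in \cite{K} encloses $\cF$ in seven slabs and balances their positions by repeated polarization. It then classifies the four kinds of system at which the process stops, counts each of them, and compares the counts. We keep the first observation, that subset sums confine $\cF$ to slabs, but use only three slabs. They bound a cube, which a translation puts in a standard position. Each point of the cube outside the candidate anticode is then matched with a point inside it at distance greater than $D$. This matching replaces all the remaining steps.

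A sublattice with minimum distance $D+1$ and index $M_3(D)$ is a \emph{lattice diameter-perfect code}; see \cite{AAK} for the general notion. In the next theorem, the equivalence of (i), (ii) and (iii) is \cite[Theorem 1.2]{K}. Whether (iv) can be added is left open there.

\begin{theorem}[Diameter-perfect codes]\label{thm:tiling}
For an integer $D\ge1$, these four conditions are equivalent:
\begin{enumerate}[label=\textnormal{(\roman*)},itemsep=0pt]
 \item some lattice diameter-perfect code in $A_3$ has minimum distance $D+1$;
 \item the translates of $S_{3,D}$ by some sublattice partition $\Z^3$;
 \item $D=1$ or $D=2$;
 \item some family of translates of $S_{3,D}$ partitions $\Z^3$.
\end{enumerate}
\end{theorem}

In \cite{K}, the case $D\ge3$ rests on Hoylman's determination of the densest lattice packing of tetrahedra \cite{H}. We show directly that a single tile cannot be surrounded. Local arguments of this kind are familiar for the Lee metric \cite{GW,GMP}.

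Among later papers, Latour \cite{L} excludes lattice tilings with $D=3$ in every rank $n\ge3$. He reports that Schubr \cite{S1,S2}, also for $D=3$, excluded all tilings in ranks $3$ to $8$ and classified the maximum anticodes in every rank. We know Schubr's preprints only through this account, so they may overlap further with condition (iv) and with our description of the extremal sets.

Section~\ref{sec:prelim} sets up coordinates and counts the candidates. Theorem~\ref{thm:anticode} is proved in Section~\ref{sec:fold} and Theorem~\ref{thm:tiling} in Section~\ref{sec:tiling}.

\section{Preliminaries}\label{sec:prelim}

We work in the layers $H_k=\{z\in\Z^4\colon\sum_i z_i=k\}$, which are translates of $H_0=A_3$. Two points $z,w$ of one layer satisfy $d(z,w)=p(z-w)=q(z-w)$, and therefore
\begin{equation}\label{eq:subset}
 \Bigl|\sum_{i\in I}(z_i-w_i)\Bigr|\le d(z,w)
 \qquad\text{for all }I\subseteq\{1,2,3,4\}.
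\end{equation}
We write $(u\mid a,b,c)_i$ for the vector whose $i$th entry is $u$ and whose other entries are $a,b,c$, in this order. For integers $P,Q\ge0$, let
\[
 S(P,Q)=\{z\in H_{P-Q}\colon p(z)\le P\}=\{z\in H_{P-Q}\colon q(z)\le Q\}.
\]
The isometry and the count below are known \cite{KT,K}. We include the short verifications.

\begin{lemma}\label{lem:model}
Deleting the last coordinate is an isometry of $(H_k,d)$ onto $(\Z^3,\da)$. For $k=P-Q$ it carries $S(P,Q)$ onto $S_3(P,Q)$.
\end{lemma}

\begin{proof}
The point $z=(x,z_4)$ lies in $H_k$ exactly when $z_4=k-p(x)+q(x)$, and then $p(z)=\max\{p(x),q(x)+k\}$. This gives the second claim. Applied to differences, with $k=0$, it gives the first.
\end{proof}

\begin{lemma}\label{lem:count}
If $P+Q=D$, then $S(P,Q)$ has diameter at most $D$ and has $\binom{D+3}{3}+(D+1)PQ$ points.
\end{lemma}

\begin{proof}
For $z,w\in S(P,Q)$ we have $p(z-w)\le p(z)+q(w)\le D$. Sorting the points of $S_3(P,Q)$ by their number $j$ of positive entries gives the first identity below. The second is Vandermonde's:
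\[
 |S_3(P,Q)|=\sum_{j=0}^3\binom3j\binom Pj\binom{Q+3-j}{3-j},
 \qquad
 \binom{D+3}{3}=\sum_{j=0}^3\binom Pj\binom{Q+3}{3-j}.
\]
The termwise differences are $0$, $PQ(Q+2)$, $PQ(P-1)$ and $0$. Their sum is $(D+1)PQ$.
\end{proof}

\section{A folding map and proof of the anticode theorem}\label{sec:fold}

\subsection{The cube}

Define
\[
 K(P,Q)=\{z\in H_{P-Q}\colon -Q\le z_i+z_\ell\le P\text{ for all }i\ne\ell\}.
\]
Complementary pair sums add up to $P-Q$, so it is enough to impose the conditions on $z_1+z_4$, $z_2+z_4$ and $z_3+z_4$. In these three coordinates they describe a cube.

\begin{lemma}\label{lem:cube}
Let $D\ge1$, and let $\cF\subseteq A_3$ be nonempty with diameter at most $D$. Then a translate of $\cF$ or of $-\cF$ lies in $K(P,Q)$ for some $P,Q\ge0$ with $P+Q=D$ and $0\le P-Q\le2$.
\end{lemma}

\begin{proof}
For $i=1,2,3$, let $\mu_i$ be the least value of $z_i+z_4$ on $\cF$. By \eqref{eq:subset}, all its values lie in $[\mu_i,\mu_i+D]$. Choose $P\in\{\lfloor D/2\rfloor,\lfloor D/2\rfloor+1\}$ so that $s=(P+\mu_1+\mu_2+\mu_3)/2$ is an integer, and put $Q=D-P$. Translation by
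\[
 (s-\mu_1,\ s-\mu_2,\ s-\mu_3,\ -s-Q)\in H_{P-Q}
\]
lowers $z_i+z_4$ by $\mu_i+Q$, so it moves $\cF$ into $K(P,Q)$. Here $-1\le P-Q\le2$. If $P-Q=-1$, use $-K(P,Q)=K(Q,P)$.
\end{proof}

\subsection{Folding the corners}

\begin{proposition}[Folding]\label{prop:fold}
Let $P,Q\ge0$, $P+Q=D$ and $k=P-Q\in\{0,1,2\}$. Write $K=K(P,Q)$ and $S=S(P,Q)$. There is an injection $f\colon K\setminus S\to S$ such that $d(z,f(z))>D$ for every $z$.
\end{proposition}

\begin{proof}
Let $z\in K\setminus S$, so that $p(z)=P+j$ and $q(z)=Q+j$ for some $j\ge1$. Then $z$ has entries of both signs. It cannot have exactly two positive entries, since their sum would exceed $P$. So it has one or three, and we define $f$ accordingly:
\begin{align}
 z=(P+j\mid -a,-b,-c)_i&\ \longmapsto\ f(z)=(j-Q-1\mid a-j,\ b-j+1,\ c+k)_i,\label{eq:f1}\\
 z=(-Q-j\mid a,b,c)_i&\ \longmapsto\ f(z)=(P+1-j\mid j-a,\ j-b,\ k-1-c)_i.\label{eq:f2}
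\end{align}
In both cases the $i$th entry changes by $D+1$, so $d(z,f(z))>D$ by \eqref{eq:subset}. In both cases the bounds on the pair sums $z_i+z_\ell$ give $a,b,c\ge j$.

In \eqref{eq:f1} we have $a+b+c=Q+j$, so $Q\ge2j$ and the $i$th entry of $f(z)$ is negative. The other three are nonnegative with sum $P+1-j$, and at least two of them are positive.

In \eqref{eq:f2} we have $a+b+c=P+j$, so $P\ge2j$ and the $i$th entry of $f(z)$ is positive. The other three are nonpositive, because $k\le2$, and their sum is $-(Q+1-j)$.

Thus $p(f(z))=P+1-j$ and $q(f(z))=Q+1-j$ in both cases, and $f(z)\in S$. The number of positive entries of $f(z)$ shows which rule was used. The index $i$ is the position of the only negative entry in \eqref{eq:f1}, and of the only positive entry in \eqref{eq:f2}. The entries of $f(z)$ then determine $j,a,b,c$, so $f$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:anticode}]
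The case $D=0$ is trivial. Otherwise, by Lemmas~\ref{lem:model} and \ref{lem:cube}, we may assume $\cF\subseteq K$, with $K$, $S$ and $f$ as in Proposition~\ref{prop:fold}. Since $\cF$ cannot contain both $z$ and $f(z)$, the map $f$ injects $\cF\setminus S$ into $S\setminus\cF$. Hence, by Lemma~\ref{lem:count},
\begin{equation}\label{eq:final}
 |\cF|\le|S|=\binom{D+3}{3}+(D+1)PQ\le M_3(D).
\end{equation}
The same lemma shows that $S_{3,D}$ meets the bound.
\end{proof}

\subsection{The extremal sets}

The following by-product is not needed for either theorem.

\begin{corollary}\label{cor:equality}
Equality holds in Theorem~\ref{thm:anticode} only for translates of $S_{3,D}$ and of $-S_{3,D}$.
\end{corollary}

\begin{proof}
Let $D\ge1$ and $\cF\subseteq K$ as above. Equality in \eqref{eq:final} forces $k\le1$ and $S\setminus\cF=f(\cF\setminus S)$. Suppose that $z\in\cF\setminus S$; then $P\ge2$. Put $w=(-Q\mid P-1,1,0)_i$ if $z$ is as in \eqref{eq:f1}, and $w=(P\mid -Q,0,0)_i$ if $z$ is as in \eqref{eq:f2}. Then $w\in S$ and $|z_i-w_i|>D$, so $w\in S\setminus\cF$ and $w$ is a value of $f$. Its signs show that it comes from the same rule and index as $f(z)$. This is impossible, since $c+k>0$ and $k-1-c<0$. Hence $\cF=S$.
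\end{proof}

\section{Tilings and a local obstruction}\label{sec:tiling}

In this section $P=\lceil D/2\rceil$, $Q=\lfloor D/2\rfloor$, $S=S(P,Q)$ and $m=D+1$. Call $\cC\subseteq A_3$ a \emph{tiling code} if the sets $c+S$, $c\in\cC$, partition $H_{P-Q}$. By Lemma~\ref{lem:model}, tiling codes correspond to tilings of $\Z^3$ by translates of $S_{3,D}$, and those that are sublattices correspond to lattice tilings.

\subsection{The neighbours of a tile}

Let $\Sigma_r$ be the set of nonnegative vectors in $H_r$. Then $\Sigma_r+\Sigma_s=\Sigma_{r+s}$. Also $S(r,s)=\Sigma_r-\Sigma_s$, as one sees by adding a common nonnegative vector to $z^+$ and $z^-$. Hence $S-S=\Sigma_D-\Sigma_D=S(D,D)$, which gives the known packing criterion \cite{KT,K}: for $c,c'\in A_3$,
\begin{equation}\label{eq:packing}
 (c+S)\cap(c'+S)=\varnothing\quad\Longleftrightarrow\quad d(c,c')\ge m.
\end{equation}
The next lemma is modelled on the classical fact that the minimum-weight words of a perfect binary code form a Steiner system. Compare also \cite[Lemma 3.1]{L}.

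\begin{lemma}\label{lem:shell}
Let $\cC$ be a tiling code containing $0$, and let $z\in\Z^4$ have $p(z)=P+1$ and $q(z)=Q+1$. Then some $c\in\cC$ satisfies $p(c)=q(c)=m$ and, coordinatewise, $c^+\ge z^+$ and $c^-\ge z^-$.
\end{lemma}

\begin{proof}
Write $z=c+a-b$ with $c\in\cC$, $a\in\Sigma_P$ and $b\in\Sigma_Q$. Since $z\notin S$, we have $c\ne0$, so $p(c)\ge m$ by \eqref{eq:packing}. But $c=(z^++b)-(z^-+a)$ is a difference of two vectors in $\Sigma_m$. So no cancellation occurs, and these two vectors are $c^+$ and $c^-$.
\end{proof}

\subsection{The classification}

\begin{proposition}\label{prop:none}
There is no tiling code when $D\ge3$.
\end{proposition}

\begin{proof}
Here $P\ge2$, $Q\ge1$ and $4\le m\le2P+1$. Suppose that $\cC$ is a tiling code, translated so that $0\in\cC$.

For each $i$, Lemma~\ref{lem:shell} applied to $(-Q-1\mid P-1,1,1)_i$ gives a codeword $t^{(i)}$ whose $i$th entry is $-m$ and whose other entries are positive with sum $m$. Two vectors of this form are at distance at most $m-3$, so $t^{(i)}$ is unique by \eqref{eq:packing}. We could have placed $P-1$ in any of the three positions, so every positive entry of $t^{(i)}$ is at least $P-1$.

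We claim that the coordinates can be numbered so that $u=t^{(4)}$ and $v=t^{(3)}$ satisfy
\[
 \text{(a)}\quad u_1,v_1\ge2
 \qquad\text{or}\qquad
 \text{(b)}\quad u=(m-2,1,1,-m),\quad v=(1,m-2,-m,1).
\]
Call an entry \emph{large} if it is at least $2$. Each $t^{(i)}$ has a large entry, because $m\ge4$. If two of them are large in the same position, we get (a). Otherwise each $t^{(i)}$ has exactly one large entry, equal to $m-2$, and the positions $\sigma(i)$ of these entries are distinct. At most four of the six pairs of indices have the form $\{i,\sigma(i)\}$. Number the coordinates so that $\{3,4\}$ is not such a pair and $\sigma(4)=1$, $\sigma(3)=2$. This gives (b).

Now apply Lemma~\ref{lem:shell} to $(2,P-1,-1,-Q)$. We get a codeword $c=(\alpha,\beta,-\gamma,-\delta)$ with $\alpha\ge2$, $\beta\ge P-1$, $\gamma,\delta\ge1$ and $\alpha+\beta=\gamma+\delta=m$. It differs from $u$ and $v$, so \eqref{eq:packing} gives
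\begin{align*}
 m\le p(u-c)&=m+\gamma-\min\{u_1,\alpha\}-\min\{u_2,\beta\},\\
 m\le p(v-c)&=m+\delta-\min\{v_1,\alpha\}-\min\{v_2,\beta\}.
\end{align*}
Adding these, we obtain
\[
 \min\{u_1,\alpha\}+\min\{u_2,\beta\}+\min\{v_1,\alpha\}+\min\{v_2,\beta\}\le m.
\]
In case (a), the left side is at least $2+(P-1)+2+(P-1)=2P+2>m$. In case (b), it equals $2+\min\{m-2,\alpha\}+\min\{m-2,\beta\}$. This is $m+1$ if $\alpha$ or $\beta$ is $m-1$, and $m+2$ otherwise. Both cases are contradictory.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tiling}]
By \eqref{eq:packing}, a sublattice of $A_3$ has minimum distance at least $m$ exactly when the points of $S$ lie in distinct cosets of it. It is then a tiling code exactly when its index is $|S|=M_3(D)$. By Lemma~\ref{lem:shell}, a tiling code has minimum distance exactly $m$. So (i) and (ii) are equivalent. Clearly (ii) implies (iv), and (iv) implies (iii) by Proposition~\ref{prop:none}.

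To see that (iii) implies (ii), we check the two known lattices \cite{KT,K}, the second of which comes from Singer's difference set \cite{Si}. Let $e_1,\dots,e_4$ be the unit vectors. For $D=1$, the form $z_1+2z_2+3z_3$ maps $S=\{e_1,\dots,e_4\}$ bijectively onto $\Z/4\Z$. For $D=2$, the set $S$ consists of $0$ and the twelve vectors $e_i-e_\ell$ with $i\ne\ell$. On it the form $z_1+3z_2+9z_3$ takes the values $0,\pm1,\pm2,\pm3,\pm6,\pm8,\pm9$, one in each class modulo $13$. In each case the kernel in $A_3$ of the form, taken modulo $4$ or $13$, is a tiling code.
\end{proof}

\section{Concluding remarks}

Nonlattice tilings can also be excluded by the density argument of \cite{K}. For $D\ge3$ it produces translative packings of tetrahedra of density at least $25/66>0.378$, which exceeds the computer-assisted upper bound $0.3745\ldots$ of \cite{DGOV}. Proposition~\ref{prop:none} needs no such bound.

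The folding proof uses rank three in an essential way: four coordinates split into two pairs in exactly three ways, so one translation positions all the pair-sum slabs at once. It does not settle the conjecture of \cite{K} that the balanced anticodes are optimal in every $A_n$.

\end{document}
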